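\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Wig}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Wigner functions and Howe duality]{On Wigner functions and a
  case of the Howe duality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the unramified dual pair $(\OO(2n),\Sp(2n))$ in any residual
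characteristic, Takeda proved Howe duality for the representations
whose conductor is a sufficiently small multiple of a self-dual
lattice. In this paper we give a short proof of his theorem. Beyond
the standard formulas for the Schr\"odinger model, it uses only
Fourier analysis, linear algebra and the contraction principle. The
main point is that the average of a suitable rank one operator over
either member of the pair is the action of a compactly supported
measure on the other member.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F$ be a non-archimedean local field of characteristic $0$, with
uniformizer $\varpi$, and put $e=\ord_F(2)$. Let $\V_1$ be a quadratic
space and $\V_2$ a symplectic space over $F$, both of dimension $2n$,
and put $G_1=\OO(\V_1)$ and $G_2=\Sp(\V_2)$. A non-trivial additive
character $\psi$ determines a Weil representation $(\omega,S)$ of
$G_1\times G_2$. If $\pi$ is an irreducible admissible representation
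of $G_1$, we write the largest $\pi$-isotypic quotient of $S$ as
$\pi\otimes\Theta_\psi(\pi)$. Howe duality asserts that a non-zero
$\Theta_\psi(\pi)$ has a unique irreducible quotient, and that this
quotient determines $\pi$.

In odd residual characteristic this is due to Howe and Waldspurger
(\cite{MVW}, \cite{H90}, \cite{Wa}), and for supercuspidal $\pi$ it is
due to Kudla (\cite{Kudla}). Takeda (\cite{T}) extended the lattice
model to even residual characteristic and used it to treat the
following class of representations. Assume that $\V_1$ contains a
self-dual lattice $L_1$, and for each lattice $L\subseteq L_1$, with
dual lattice $L^\perp$, put
\[
J_1(L)=\{g\in G_1:(g-1)L^\perp\subseteq L\}.
\]

\begin{Thm}[Main Theorem]\label{T:main}
Let $k\geq 1+e$, and let $\pi$ be an irreducible admissible
representation of $G_1$ with conductor $\varpi^kL_1$, that is,
\begin{itemize}
\item $\pi^{J_1(\varpi^kL_1)}\neq0$;
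\item $\pi^{J_1(L)}=0$ whenever $\varpi^kL_1\subsetneq L\subseteq L_1$.
\end{itemize}
If $\Theta_\psi(\pi)\neq0$, then one of its proper subrepresentations
contains all the others. In particular $\Theta_\psi(\pi)$ has a unique
irreducible quotient $\theta_\psi(\pi)$. Moreover, if $\pi'$ is
irreducible and $\theta_\psi(\pi)$ is a quotient of
$\Theta_\psi(\pi')$, then $\pi'\cong\pi$.
\end{Thm}

Without its last sentence, this is the main theorem of \cite{T} in the
form given in Section 9 there. (The introduction of \cite{T} assumes
$k>1+e$.) The last sentence comes out of our proof at no extra cost.

The statement is not new, since Gan and Takeda have proved Howe
duality for all $\pi$, first in almost equal rank (\cite{GT1}) and then
for all symplectic-orthogonal and unitary pairs (\cite{GT2}). Droschl
(\cite{D}) has given another proof. All of these proofs use the
doubling see-saw. Even their shortest part, which treats the
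representations not on the boundary (\cite[Theorem 4.1]{GT2}), rests on
the MVW involution, Rallis's theorem on coinvariants, the submodule
structure and the Kudla--Rallis filtration of degenerate principal
series, and Bernstein's second adjointness theorem. Our proof covers
only the representations of Theorem \ref{T:main}, but it needs none of
these results. Nor does it use any lemma of \cite{T}, or the
finiteness of the length of $\Theta_\psi(\pi)$.

Let us describe the argument. We attach a vector $s_w\in S$ to each
integral $2n\times2n$ matrix $w$. The first key lemma shows that some
$s_w$ survives in $\pi\otimes\Theta_\psi(\pi)$, and the assumption on
the conductor forces $w$ to be invertible. The second key lemma shows
that, for such $w$, the representation of either group generated by
$s_w$ is the image of a single element of the Hecke algebra of the
other group. A few lines of linear algebra then finish the proof.

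The plan of looking for a vector that is cyclic for both Hecke
algebras is Howe's (\cite[Ch.~5]{MVW}, \cite{H90}), and \cite{T}
follows it too. Our first key lemma is the case
$L=\varpi^kL_1$ of the one proved in \cite[\S7]{T}. We replace the
descent used there by a direct description of the orbits of
$J_1(L)$. Our second key lemma replaces the comparison of characters in
\cite[\S8]{T} and the eigenspace arguments of \cite[\S9]{T}. It is
proved with Wigner functions, which are a form of Howe's doubling
(\cite[\S11]{H79}). Their relation to the Cayley transform (Lemma
\ref{L:Cayley}) is classical (\cite{H88}), and has been applied to dual
pairs by Przebinda and his collaborators (\cite{MPP}, \cite{LP}). The
closest precedent for the second key lemma is the identity between
averages over the two groups that Mesland and \c{S}eng\"un (\cite{MS})
derive, for other equal rank pairs, from the local Rallis inner product
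formula of Gan and Ichino. Their identity involves Harish-Chandra
Schwartz functions and is applied to tempered representations. We need
compact support, and we obtain it by a direct computation.

In Section 2 we recall the Weil representation and Wigner functions.
The two key lemmas are stated in Section 3 and proved in Sections 4
and 5. In Section 6 we deduce the main theorem.

\quad\\
\begin{center} {\bf Notations} \end{center}

We write $\O$ for the ring of integers of $F$, $\la-,-\ra_i$ for the
form on $\V_i$, $u^t$ for the transpose of a matrix $u$, and $\one_C$
for the characteristic function of a set $C$. The integer $k\geq1+e$ is
fixed throughout, and
\[
J=J_1(\varpi^kL_1)=\{g\in G_1:(g-1)L_1\subseteq\varpi^{2k}L_1\}.
\]

The Weil representation depends on $\psi$ and the two forms only
through the function $\psi(\la-,-\ra_1\la-,-\ra_2)$. After rescaling
these three data, we may therefore assume that
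$L^\perp=\{v:\la v,L\ra_1\subseteq\O\}$, and that $\varpi^{2k}\O$ is
the largest fractional ideal on which $\psi$ is trivial. We identify
$\V_1$ and $\V_2$ with $F^{2n}$ by a basis of $L_1$ and a symplectic
basis. The two forms then have Gram matrices $b_1\in\GL_{2n}(\O)$ and
$b_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We put
\[
A=\varpi^k\Mat_{2n}(\O),\qquad B=\Mat_{2n}(\O),\qquad
B^\times=\GL_{2n}(\O).
\]
The assumption $k\geq1+e$ says that
\begin{equation}\label{E:half}
\tfrac12A\subseteq\varpi B.
\end{equation}

We let $\He_i$ be the algebra of compactly supported complex measures
on $G_i$. It acts on every smooth representation of $G_i$, and $\He_iv$
is the subrepresentation generated by a vector $v$.

\section{\bf The Weil representation and Wigner functions}

We realize the symplectic space $W=\V_1\otimes\V_2$ as $\Mat_{2n}(F)$,
with
\begin{equation}\label{E:W}
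\la u,v\ra=\tr(u^tb_1vb_2^t),\qquad (g_1,g_2)\cdot u=g_1ug_2^t.
\end{equation}
Write $u=(x,y)$, where $x,y\in\V_1^n$ consist of the first and the last
$n$ columns of $u$, and put $x\cdot y=\sum_i\la x_i,y_i\ra_1$. The
Schr\"odinger model is the space $S=C_c^\infty(\V_1^n)$, with the inner
product $(f|f')=\int f\overline{f'}$ and the unitary operators
\[
\rho(x,y)f(z)=\psi\big((z+\tfrac12x)\cdot y\big)f(z+x).
\]
They satisfy $\rho(u)\rho(v)=\psi(\frac12\la u,v\ra)\rho(u+v)$. We use
only the following standard properties of the Weil representation
(\cite[Ch.~2]{MVW}, \cite{Kudla}).
\begin{itemize}
\item It is a smooth unitary representation of $G_1\times G_2$ on $S$,
  and $\omega(g)\rho(u)\omega(g)^{-1}=\rho(g\cdot u)$.
\item For $g\in G_1$ we have $\omega(g)f(z)=f(g^{-1}z)$.
\item Up to non-zero scalars, $\omega(G_2)$ contains the operators
  $f(z)\mapsto f(za)$ for $a\in\GL_n(F)$, and the multiplications by
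  $\psi(\tr(\beta Q(z)))$ for symmetric $\beta\in\Mat_n(F)$. Here
  $Q(z)=(\la z_i,z_j\ra_1)_{i,j}$ is the Gram matrix of $z$.
\end{itemize}

For $f,f'\in S$, define the Wigner function on $W$ by
\[
\Wig_{f,f'}(u)=\big(\rho(2u)\omega(-1)f\,\big|\,f'\big),
\]
where $-1\in G_1$, and write $\Wig_f=\Wig_{f,f}$.

\begin{Lem}\label{L:Wigner}
Each $\Wig_{f,f'}$ lies in $C_c^\infty(W)$. For a suitable Haar measure
on $W$, and for all $s\in S$, $g\in G_1\times G_2$ and $v,v'\in W$, we
have
\begin{enumerate}[(1)]
\item $\int_W\Wig_{f,f'}(u)\Wig_s(u)\,du=(f|s)(s|f')$;
\item $\Wig_{\omega(g)s}(u)=\Wig_s(g^{-1}\cdot u)$;
\item $\Wig_{\rho(v)f,\rho(v')f'}(u)=
\psi\big(\la v-v',u\ra+\frac12\la v',v\ra\big)\,
\Wig_{f,f'}\big(u-\frac12(v+v')\big)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Up to a positive constant,
\[
\Wig_{f,f'}(x,y)=\int_{\V_1^n}f(-x-\tfrac12t)\,
\overline{f'(-x+\tfrac12t)}\,\psi(t\cdot y)\,dt.
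\]
This is a partial Fourier transform of $f\otimes\overline{f'}$ after a
linear change of variables, so it lies in $C_c^\infty(W)$. Since
$\Wig_s$ is real, (1) is the Plancherel formula. Part (2) holds because
$-1$ is central. For (3), use $\omega(-1)\rho(v)=\rho(-v)\omega(-1)$ and
multiply out $\rho(-v')\rho(2u)\rho(-v)$.
\end{proof}

If $c$ lies in the Lie algebra of $G_i$ and $1-c$ is invertible, then
the Cayley transform $g_c=(1+c)(1-c)^{-1}$ lies in $G_i$.

\begin{Lem}\label{L:Cayley}
There is a locally constant function $\gamma$ of such $c$ for which
\[
\int_W\Wig_{f,f'}(u)\,\psi(\la c\cdot u,u\ra)\,du
=\gamma(c)\,(\omega(g_c)f|f')\qquad\text{for all $f,f'\in S$}.
\]
\end{Lem}
\begin{proof}
Call the left hand side $I(f,f')$, and put $q(u)=\la c\cdot u,u\ra$. Let
$r\in W$. For $v=(1-c)\cdot r$ and $v'=(1+c)\cdot r=g_c\cdot v$, Lemma
\ref{L:Wigner} (3) reads
\[
\Wig_{\rho(v)f,\rho(v')f'}(u)=\psi\big(q(u-r)-q(u)\big)\,\Wig_{f,f'}(u-r).
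\]
Hence $I(\rho(v)f,\rho(g_c\cdot v)f')=I(f,f')$ for all $v\in W$, and so
the sesquilinear form $I(\omega(g_c)^{-1}f,f')$ is invariant under all
$\rho(v)$. View it as a distribution on $\V_1^n\times\V_1^n$. Invariance
under the $\rho(0,y)$ confines it to the diagonal, and invariance under
the $\rho(x,0)$ makes it a multiple $\gamma(c)$ of the inner product.
For fixed $f$ and $f'$, both $I(f,f')$ and $(\omega(g_c)f|f')$ are
locally constant in $c$. The latter can be made non-zero at any given
$c$, so $\gamma$ is locally constant.
\end{proof}

Let $s_0=\one_{\varpi^kL_1^n}$. For $w=(x,y)\in W$, put
$s_w=\rho(w)s_0$, so that
\begin{equation}\label{E:s_w}
s_w(z)=\psi\big((z+\tfrac12x)\cdot y\big)\,\one_{\varpi^kL_1^n}(z+x).
\end{equation}

\begin{Lem}\label{L:support}
If $w\in B^\times$, then $\Wig_{s_w}$ is invariant under translation by
$A$ and is supported in $B^\times$.
\end{Lem}
\begin{proof}
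By \eqref{E:s_w}, we have $\rho(u)s_0=\pm s_0$ for $u\in A$, and
$(\rho(u)s_0|s_0)=0$ for $u\notin A$. Hence $\Wig_{s_0}$ is supported
in $\frac12A$, and it is $A$-invariant by Lemma \ref{L:Wigner} (3) with
$v=v'$. The same formula gives $\Wig_{s_w}(u)=\Wig_{s_0}(u-w)$. Finally
$w+\frac12A\subseteq B^\times$ by \eqref{E:half}.
\end{proof}

\section{\bf Two key lemmas}

The first lemma produces a vector that survives in
$\pi\otimes\Theta_\psi(\pi)$.

\begin{Lem}[First Key Lemma]\label{L:key1}
The space $S^J$ is contained in $\sum_{w\in B}\He_2s_w$.
\end{Lem}

The second describes what such a vector generates.

\begin{Lem}[Second Key Lemma]\label{L:key2}
For each $w\in B^\times$, there exist $h_1\in\He_1$ and $h_2\in\He_2$
such that
\[
h_1S=\He_2s_w\qquad\text{and}\qquad h_2S=\He_1s_w.
\]
\end{Lem}

\section{\bf A proof of the first key lemma}

We need a congruence version of Witt's theorem.

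\begin{Lem}\label{L:Witt}
Let $z_1,\dots,z_r$ be part of a basis of $L_1$. Let $y_1,\dots,y_r$
have the same Gram matrix and satisfy
$y_i\equiv z_i\bmod\varpi^{2k}L_1$. Then some $g\in J$ sends each $z_i$
to $y_i$.
\end{Lem}
\begin{proof}
Put $d_i=\frac12(y_i-z_i)\in\varpi^{2k-e}L_1\subseteq\varpi L_1$ and
$m_i=\frac12(y_i+z_i)=z_i+d_i$. The $m_i$ extend to a basis of $L_1$,
and the equality of the Gram matrices gives
$\la d_i,m_j\ra_1=-\la d_j,m_i\ra_1$. So in this basis the linear forms
$\la d_i,-\ra_1$ are the first $r$ rows of a skew-symmetric matrix with
entries in $\varpi^{2k-e}\O$. As $L_1$ is self-dual, this is the matrix
of the form $\la c-,-\ra_1$ for some $c$ in the Lie algebra of $G_1$
with $cm_i=d_i$ and $cL_1\subseteq\varpi^{2k-e}L_1$. Then
$g_c=1+2c(1-c)^{-1}$ lies in $J$, and it sends $(1-c)m_i=z_i$ to
$(1+c)m_i=y_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key1}]
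Let $S'=\sum_{w\in B}\He_2s_w$. By \eqref{E:s_w} and Fourier analysis
on the cosets of $\varpi^kL_1^n$, the space $S'$ contains every
function that is supported in $L_1^n$ and invariant under translation
by $\varpi^{2k}L_1^n$.

The space $S$ is spanned by the $\one_C$ with $C=z+\varpi^jL_1^n$, where
we may take $z_1,\dots,z_n$ linearly independent. The $J$-translates of
$C$ are equal or disjoint, so $S^J$ is spanned by the functions
$\one_{JC}$. The right action of $\GL_n(F)$ commutes with $J$ and
preserves $S'$. By the theory of elementary divisors, it brings $C$ to
the form
\[
C=\prod_{i=1}^n(v_i+\varpi^{j_i}L_1),
\]
where $v_1,\dots,v_n$ is part of a basis of $L_1$. We may assume
$j_i\geq0$, since a factor with $j_i<0$ equals $\varpi^{j_i}L_1$ and can
be rescaled to $L_1=v_i+L_1$. Put
\[
C'=\prod_{i=1}^n(v_i+\varpi^{\min(j_i,2k)}L_1).
\]
Then $\one_{C'}\in S'$, and $C'$ is $J$-stable and contains $C$.

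Suppose that $y\in C'$ and $z\in C$ satisfy $Q(y)=Q(z)$. Lemma
\ref{L:Witt} gives $g\in J$ with $gz_i=y_i$ for all $i$ such that
$j_i>2k$. For the other $i$, the $i$-th factors of $C$ and $C'$ coincide
and are $J$-stable. Hence $g^{-1}y\in C$, that is, $y\in JC$.

It follows that the compact sets $Q(JC)=Q(C)$ and
$Q(C'\smallsetminus JC)$ are disjoint. So
$\one_{JC}=(\phi\circ Q)\one_{C'}$ for some locally constant, compactly
supported function $\phi$ on the symmetric matrices. By Fourier
inversion, $\one_{JC}$ is a finite linear combination of functions
$\psi(\tr(\beta Q(z)))\one_{C'}(z)$, and these lie in $S'$.
\end{proof}

\section{\bf A proof of the second key lemma}

We construct $h_1$. Transposition preserves $A$ and $B^\times$ and
exchanges the indices $1$ and $2$ in \eqref{E:W}. So the same argument
will give $h_2$, provided that we do not use which of the two forms is
symmetric. Accordingly we write $b_2^t=\epsilon b_2$ and
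$b_1^t=-\epsilon b_1$ with $\epsilon=\pm1$.

Let $\X=\{X\in\Mat_{2n}(F):X^t=\epsilon X\}$, and define the moment map
\[
\mu:W\rightarrow\X,\qquad\mu(u)=ub_2u^t.
\]
It is $G_2$-invariant. If $\det u\neq0$ and $\mu(v)=\mu(u)$, then
$(u^{-1}v)^t\in G_2$, so the fiber of $\mu$ through $u$ is a single
$G_2$-orbit. For $Y\in\X$, the matrix $c(Y)=-b_1^{-1}Y$ satisfies
$c(Y)^tb_1=Y=-b_1c(Y)$. Hence it lies in the Lie algebra of $G_1$, and
\begin{equation}\label{E:moment}
\la c(Y)\cdot u,u\ra=\tr(Y\mu(u)^t).
\end{equation}

\begin{Lem}\label{L:Hensel}
For $u\in B^\times$ and $Z\in A$, there exists $a\in A$ such that
$\mu(u+a)=\mu(u)+Z+\epsilon Z^t$.
\end{Lem}
\begin{proof}
It suffices to solve $ab_2u^t+\frac12ab_2a^t=Z$. A solution is a fixed
point of $a\mapsto(Z-\frac12ab_2a^t)(b_2u^t)^{-1}$, and by
\eqref{E:half} this map is a contraction of $A$ into itself.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key2}]
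Let $s=s_w$ and $K_2=G_2\cap\GL_{2n}(\O)$. Define an operator $T$ on $S$
by
\[
Tf=\int_{G_2}(f|\omega(g)s)\,\omega(g)s\;dg.
\]
We show that $TS=\He_2s$, and then that $T$ is the action of an element
of $\He_1$.

\smallskip
\noindent\underline{Step 1}: \emph{The image of $T$.}
By Lemma \ref{L:Wigner},
\begin{equation}\label{E:Moyal}
(f|\omega(g)s)(\omega(g)s|f')
=\int_W\Wig_{f,f'}(u)\,\Wig_s(g^{-1}\cdot u)\,du.
\end{equation}
By Lemma \ref{L:support}, the integrand vanishes unless
$g\cdot B^\times$ meets the compact support of $\Wig_{f,f'}$. This bounds
the entries of $g$, so it confines $g$ to a compact set. Taking $f'=f$,
we see that $T$ is well defined and that $TS\subseteq\He_2s$.

The set $g\cdot B^\times$ meets $B^\times$ only for $g\in K_2$, so
\eqref{E:Moyal} also gives $(s|\omega(g)s)=0$ for $g\notin K_2$. Hence
$T$ preserves the finite dimensional span $E$ of $\omega(K_2)s$. For
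$0\neq f\in E$ we have $(Tf|f)=\int_{G_2}|(f|\omega(g)s)|^2dg>0$, so
$TE=E$ and $s\in TS$. Since $T$ commutes with $G_2$, we conclude that
$TS=\He_2s$.

\smallskip
\noindent\underline{Step 2}: \emph{Descent along $\mu$.}
Integrating \eqref{E:Moyal} over $G_2$ gives
\[
(Tf|f')=\int_W\Wig_{f,f'}(u)\,\Phi(u)\,du,\qquad\text{where}\quad
\Phi(u)=\int_{G_2}\Wig_s(g^{-1}\cdot u)\,dg.
\]
The function $\Phi$ is $G_2$-invariant and vanishes outside
$G_2\cdot B^\times$. By the description of the fibers of $\mu$, we have
$\Phi=\phi\circ\mu$ for a function $\phi$ on $\X$ that vanishes outside
the compact set $\mu(B^\times)$. For $u\in B^\times$, only $g\in K_2$
contributes to $\Phi(u)$, so $\Phi(u+a)=\Phi(u)$ for $a\in A$ by Lemma
\ref{L:support}. Lemma \ref{L:Hensel} now shows that $\mu(B^\times)$ and
$\phi$ are invariant under translation by the lattice
$\{Z+\epsilon Z^t:Z\in A\}$ of $\X$. In particular
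$\phi\in C_c^\infty(\X)$.

\smallskip
\noindent\underline{Step 3}: \emph{Fourier inversion.}
Write
\[
\phi(X)=\int_\X\hat\phi(Y)\,\psi(\tr(YX^t))\,dY.
\]
By Step 2, $\hat\phi(Y)\neq0$ implies $\psi(2\tr(YZ^t))=1$ for all
$Z\in A$, that is, $Y\in\frac12A$. For such $Y$ we have
$c(Y)\in\varpi B$ by \eqref{E:half}, so $1-c(Y)$ is invertible. Thus
\eqref{E:moment} and Lemma \ref{L:Cayley} give
\[
(Tf|f')=\int_{\X\cap\frac12A}\hat\phi(Y)\,\gamma(c(Y))\,
\big(\omega(g_{c(Y)})f\,\big|\,f'\big)\,dY
\]
for all $f,f'\in S$. So $T$ is the action of the measure $h_1\in\He_1$
obtained by pushing $\hat\phi(Y)\gamma(c(Y))\,dY$ forward from the
compact set $\X\cap\frac12A$ along $Y\mapsto g_{c(Y)}$.
\end{proof}

\section{\bf A proof of the main theorem}

The assumption on the conductor will be used through the following
lemma.

\begin{Lem}\label{L:singular}
If $w\in B\smallsetminus B^\times$, then $s_w$ is fixed by $J_1(L)$ for
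some lattice $L$ with $\varpi^kL_1\subsetneq L\subseteq L_1$.
\end{Lem}
\begin{proof}
Let $M$ be the lattice generated by $\varpi^kL_1$ and the columns of
$w=(x,y)$. These columns do not span $L_1/\varpi L_1$, so
$\varpi^kL_1\subseteq M\subsetneq L_1$. Hence $L=\varpi^kM^\perp$
satisfies $\varpi^kL_1\subsetneq L\subseteq L_1$. For $g\in J_1(L)$ we
have
\[
(g-1)M\subseteq\varpi^{2k}M^\perp\subseteq\varpi^kL_1.
\]
So $g$ preserves $M^n$, which contains the support of $s_w$. For
$z\in M^n$ we have $gz-z\in\varpi^kL_1^n$ and
$(gz-z)\cdot y\in\varpi^{2k}\O$, and therefore $s_w(gz)=s_w(z)$ by
\eqref{E:s_w}.
\end{proof}

\begin{Lem}\label{L:algebra}
Let $\sigma_i$ be a smooth representation of $G_i$ for $i=1,2$, and let
$p:S\rightarrow\sigma_1\otimes\sigma_2$ be a surjective intertwining map.
If $p(s_w)\neq0$ for some $w\in B^\times$, then each $\sigma_i$ has a
proper subrepresentation that contains all the others.
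\end{Lem}
\begin{proof}
By symmetry it suffices to treat $\sigma_2$. Put $v=p(s_w)$. Applying
$p$ to Lemma \ref{L:key2}, we obtain
\begin{equation}\label{E:cyclic}
(h_1\sigma_1)\otimes\sigma_2=\He_2v,\qquad
\sigma_1\otimes(h_2\sigma_2)=\He_1v.
\end{equation}
Each linear form $\ell$ on $\sigma_1$ defines a $G_2$-map
$\ell:\sigma_1\otimes\sigma_2\rightarrow\sigma_2$. Let
$N\subseteq\sigma_2$ be the space of all the vectors $\ell(v)$.

Apply $\ell$ to the first equality in \eqref{E:cyclic}. The left hand
side becomes $0$ or $\sigma_2$, and the right hand side becomes
$\He_2\ell(v)$. So every non-zero vector of $N$ generates $\sigma_2$.
The second equality shows that $0\neq h_2\sigma_2\subseteq N$.

If $\tau$ is a proper subrepresentation of $\sigma_2$, it follows that
$h_2\tau\subseteq\tau\cap N=0$. Thus $h_2$ annihilates the sum of all
proper subrepresentations. It does not annihilate $\sigma_2$, so this
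sum is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\sigma$ be any non-zero quotient of $\Theta_\psi(\pi)$, and let
$p:S\rightarrow\pi\otimes\sigma$ be the corresponding surjection. Since
$J$ is compact, $p(S^J)=\pi^J\otimes\sigma\neq0$. By Lemma \ref{L:key1},
$p(s_w)\neq0$ for some $w\in B$. If $w$ were not in $B^\times$, Lemma
\ref{L:singular} would place $p(s_w)$ in $\pi^{J_1(L)}\otimes\sigma=0$.
Hence $w\in B^\times$. Taking $\sigma=\Theta_\psi(\pi)$ and applying
Lemma \ref{L:algebra}, we obtain the first assertion.

Now take $\sigma=\theta_\psi(\pi)$, and suppose that $\pi'\otimes\sigma$
is also a quotient of $S$, where $\pi'$ is irreducible and
$\pi'\not\cong\pi$. The two quotients have no non-zero quotient in
common, so $S$ maps onto $(\pi\oplus\pi')\otimes\sigma$, and the image of
$s_w$ is non-zero. By Lemma \ref{L:algebra}, some proper
subrepresentation of $\pi\oplus\pi'$ contains both $\pi$ and $\pi'$,
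which is absurd.
\end{proof}

\end{document}
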